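\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\DD{\mathcal{D}}
\newcommand\LL{\mathcal{L}}
\newcommand\N{\mathrm{N}}
\newcommand\ve{\varepsilon}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fe{\mathfrak{e}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fr{\mathfrak{r}}
\newcommand\leg[2]{\left(\frac{#1}{#2}\right)}
\newcommand\sums{\sideset{}{^*}\sum}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title[The $16$-rank in short intervals]{The $16$-rank of class groups of $\QQ(\sqrt{-8p})$ for primes $p\equiv -1\bmod 4$ in short intervals}
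\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milovic proved that $16$ divides the class number of $\QQ(\sqrt{-8p})$ for half of the primes $p\equiv -1\bmod 16$ up to $X$, with an error $O(X^{149/150+\epsilon})$. We reduce the error to $O(X^{5/6+\epsilon})$. We also show that the equidistribution persists in every interval of length $X^{3/4+\epsilon}$, and in almost every interval of length $X^{1/2+\epsilon}$. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Let $p\equiv -1\bmod 4$ be prime, and let $h(-8p)$ be the class number of $\QQ(\sqrt{-8p})$. The $2$-part of the class group is cyclic. It is classical that $4\mid h(-8p)$ exactly when $p\equiv -1\bmod 8$, and that $8\mid h(-8p)$ exactly when $p\equiv -1\bmod 16$ (see \cite[Section 1]{Mil}). No congruence or splitting condition is known that decides divisibility by $16$. For $p\equiv -1\bmod 16$, put $e_p=1$ if $16\mid h(-8p)$ and $e_p=-1$ if not. For all other primes, put $e_p=0$. Milovic \cite[Theorem 2]{Mil} proved that
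\begin{equation}\label{old}
\sum_{p\leq X}e_p\ll_\epsilon X^{\frac{149}{150}+\epsilon},
\end{equation}
which confirms the Cohen--Lenstra prediction for the $16$-rank in this family. We sharpen \eqref{old} and localize it. Write
$$E(x,H)=\sum_{x<p\leq x+H}e_p.$$

\begin{theorem}\label{main}
For every $\epsilon>0$ and all $2\leq H\leq X$, we have
$$E(X,H)\ll_\epsilon X^{\epsilon}\bigl(H^{\frac12}X^{\frac13}+X^{\frac34}\bigr).$$
In particular,
$$\sum_{p\leq X}e_p\ll_\epsilon X^{\frac56+\epsilon}.$$
\end{theorem}

On average, there is cancellation in much shorter intervals.

\begin{theorem}\label{almost}
For every $\epsilon>0$ and all $2\leq H\leq X$, we have
$$\frac1X\int_X^{2X}|E(x,H)|^2\,dx\ll_\epsilon X^{\epsilon}\bigl(H^2X^{-\frac13}+HX^{\frac12}\bigr).$$
\end{theorem}

\begin{cor}\label{count}
Fix $\theta\leq1$, let $X^\theta\leq H\leq X$, and let $X\to\infty$. If $\theta>3/4$, then
$$\#\{x<p\leq x+H:\ p\equiv -1\bmod 4,\ 16\mid h(-8p)\}\sim\frac{H}{16\log X}$$
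for all $x\in[X,2X]$. If $\theta>1/2$, the same holds for all $x\in[X,2X]$ outside a set of measure $o(X)$.
\end{cor}

The bound \eqref{old} gives the first assertion only for $\theta>149/150$. Both theorems come from one mean value estimate.

\begin{theorem}\label{mean}
Let $V$ be a smooth function with compact support in $(0,\infty)$, and put $P(t)=\sum_pe_pV(p/X)p^{-it}$. For every $\epsilon>0$ and all $X\geq2$, $T\geq1$, we have
$$\int_{-T}^T|P(t)|^2\,dt\ll_{\epsilon,V}X^{\epsilon}\bigl(X^{\frac53}+TX^{\frac32}\bigr).$$
\end{theorem}

\subsection{Earlier work}
Milovic expressed $e_p$ through the Jacobi symbol $\leg vu$, where $p=u^2-2v^2$, extending a criterion of Leonard and Williams. He then applied Vinogradov's method in the form developed for spin symbols by Friedlander and Iwaniec \cite{FI} and by Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}. Small power savings were later obtained for the $16$-rank of $\QQ(\sqrt{-2p})$ with $p\equiv1\bmod4$ by Koymans and Milovic \cite{KM}, and for that of $\QQ(\sqrt{-p})$ by Koymans \cite{Koy}. We know of no published improvement of \eqref{old}, and of no published treatment of the $16$-rank in short intervals.

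The exponent $5/6$ is familiar from Gauss sums. Heath-Brown \cite{HB2} obtained it for cubic Gauss sums over primes, and David, Dunn, Hamieh and Lin \cite{DDHL} for quartic ones. From these papers we take the general plan, which combines Vaughan's identity, a large sieve, and a functional equation with level structure.

\subsection{Outline of the proof}
In Section~\ref{symbols} we extend $e_p$ to the ideals of $\ZZ[\sqrt2]$, following \cite{Mil}. In Section~\ref{primes} we reduce Theorem~\ref{mean} to two estimates.

The first concerns linear sums and is proved in Section~\ref{linear}. It rests on a functional equation for the Dirichlet series of the spin symbol over the multiples of an ideal. Friedlander and Iwaniec \cite[Section 23]{FI} suspected that their spins were related to metaplectic forms. Our series is in effect a period of an Eisenstein series of half-integral weight along a closed geodesic. Our computation is modelled on the Fourier expansion of such series \cite{Shi}, on double Dirichlet series \cite{GH,Blo}, and on Hecke's unfolding by units. It uses only Poisson summation and Dirichlet $L$-functions.

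The second concerns bilinear sums and is proved in Section~\ref{bilinear}. It rests on a large sieve inequality for quadratic characters twisted by $\N\fm^{it}$ (Proposition~\ref{hybrid}). Hybrid mean values of this kind go back to Jutila \cite{Jut}. We start from Heath-Brown's quadratic large sieve \cite{HB1}, as extended to number fields by Goldmakher and Louvel \cite{GL}, and adapt Heath-Brown's recursion to gain from the integration over $t$. This gain is what makes short intervals accessible. Section~\ref{counting} deduces the remaining results from Theorem~\ref{mean}.

\subsection{Limitations}
One expects $\sum_{p\leq X}e_p\ll X^{1/2+\epsilon}$, and we do not prove this. In our argument the term $H^{1/2}X^{1/3}$ comes from products of three ideals of norm about $X^{1/3}$, and the term $X^{3/4}$ from products of two ideals of norm about $X^{1/2}$. In both cases the large sieve inequality that we apply is essentially sharp, so a further improvement would need a different treatment of these products.

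\subsection{Notation}
We view $\ZZ[\sqrt2]$ as a subring of $\RR$, with conjugation $n\mapsto\bar n$, norm $\N$ and fundamental unit $\ve=1+\sqrt2$. We write $n\succ0$ if $n>0$ and $\bar n>0$. An element or ideal is \emph{odd} if its norm is odd. Sums over ideals run over odd ideals, and $\sum^*$ restricts to squarefree ones. We put $\chi_4=\leg{-4}{\cdot}$, $\chi_8=\leg{8}{\cdot}$, $e(x)=e^{2\pi ix}$ and $s=\sigma+it$. For an odd integer $u$ of either sign, $\kappa_u$ is $1$ if $u\equiv1\bmod4$ and $i$ if $u\equiv3\bmod 4$. Further,
$$\hat f(\xi)=\int_\RR f(x)e(-x\xi)\,dx,\qquad \tilde f(s)=\int_0^\infty f(x)x^{s-1}\,dx,$$
$$\|f\|_T=\Bigl(\frac1T\int_{-T}^T|f(t)|^2\,dt\Bigr)^{1/2},$$
and $\|\alpha\|$ is the $\ell^2$-norm of a sequence $\alpha$. Implied constants may depend on the small number $\epsilon>0$ and on fixed weight functions.

\section{Governing symbols}\label{symbols}

\subsection{Twisted multiplicativity}
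For odd $n=u+v\sqrt2>0$, define
$$[n]=\leg{v}{|u|}.$$
This vanishes unless $\gcd(u,v)=1$. For totally positive $n$, the next lemma is essentially \cite[Proposition 8]{Mil}, which in turn follows \cite[Lemma 20.1]{FI}. We include a proof because elements of negative norm will occur in our functional equation.

\begin{lemma}\label{twist}
For odd $m\succ0$ and odd $n>0$, we have
$$[mn]=\varsigma(m,n)[m][n]\leg{n}{\bar m},$$
where the last factor is the quadratic residue symbol of $\QQ(\sqrt2)$, and the sign $\varsigma(m,n)=\pm1$ depends only on $m$ and $n$ modulo $8$.
\end{lemma}

\begin{proof}
Let $\langle x,y\rangle$ be the Hilbert symbol of $\QQ_2$. Suppose that $x\neq0$ and $y$ are coprime integers, not both negative, with $y$ odd, and let $x'$ be the odd part of $|x|$. Quadratic reciprocity says that
\begin{equation}\label{QR}
\leg{x}{|y|}=\langle x,y\rangle\leg{y}{x'}.
\end{equation}
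Write $m=a+b\sqrt2$, $n=c+d\sqrt2$ and $M=\N m$. Then $mn=A+B\sqrt2$ with $A=ac+2bd$ and $B=ad+bc$. We may assume that $\gcd(a,b)=\gcd(c,d)=1$, since otherwise both sides vanish. We claim that
\begin{equation}\label{claim}
[mn]=\leg{2b}{a}\leg{d}{|c|}\leg{M}{|A|}\langle a,A\rangle\langle d,acA\rangle.
\end{equation}
If $d=0$, then $n=1$, and this holds with the last factor read as $1$. Otherwise put $g=\gcd(a,d)$, and write $a=ga_1$, $d=gd_1$, $A=gA_1$. Then $A_1=a_1c+2bd_1$ is coprime to $a_1d_1$, and $a_1B=bA_1+d_1M$. Hence
$$[mn]=\leg{bc}{g}\leg{a_1d_1M}{|A_1|}.$$
If $d<0$, then $n\succ0$, so that $c>0$ and $A>0$. Thus \eqref{QR} gives
$$\leg{a_1}{|A_1|}=\langle a_1,A_1\rangle\leg{2bd_1}{a_1},\qquad
\leg{d_1}{|A_1|}=\langle d_1,a_1cA_1\rangle\leg{d_1}{a_1|c|}.$$
Also $\leg{M}{|A_1|}=\leg{M}{|A|}\leg{-2}{g}$ and $\leg{-c}{g}=\langle g,-c\rangle\leg{g}{|c|}$. By bilinearity and $\langle g,g\rangle=\langle g,-1\rangle$, we have
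$$\langle g,-c\rangle\langle a_1,A_1\rangle\langle d_1,a_1cA_1\rangle=\langle a,A\rangle\langle d,acA\rangle,$$
and \eqref{claim} follows.

Since $acA\equiv1+2abcd\bmod8$, the symbol $\langle d,acA\rangle$ equals $1$ if $4\mid d$. So in all cases it depends only on $m$ and $n$ modulo $8$. Finally, $A\equiv an\bmod\bar m$ and $\ZZ[\sqrt2]/(\bar m)\cong\ZZ/M\ZZ$, whence
$$\leg{M}{|A|}=\langle M,A\rangle\leg{a}{M}\leg{n}{\bar m}=\langle M,aA\rangle\leg{-2}{a}\leg{n}{\bar m}.$$
This proves the lemma.
\end{proof}

\subsection{Spin sequences}
We have $\ve^8=577+408\sqrt2\equiv1\bmod8$. Therefore $\ve^{32}\equiv1\bmod32$, and two applications of Lemma~\ref{twist} give $[\ve^{16}n]=[n]$. Let $\lambda(n)$ be a function of $n\bmod32$ and of the sign of $\N n$. The \emph{spin sequence} with weight $\lambda$ is the function on odd ideals given by
$$a(\fn)=\sum_n\lambda(n)[n],$$
where $n$ runs over the positive generators of $\fn$ modulo powers of $\ve^{32}$. Only finitely many weights will occur.

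For odd ideals $\fa$ and $\fb$, let $\leg\fa\fb$ be the residue symbol modulo $\fb$ of a totally positive generator of $\fa$. This is well defined because totally positive units are squares.

\begin{lemma}\label{factor}
Let $a$ be a spin sequence. The odd ideals $\fd$ can be divided into $O(1)$ classes so that, for $\fd$ in a given class and all odd $\fm$,
$$a(\fd\fm)=a'(\fd)a''(\fm)\leg{\fm}{\bar\fd}$$
with $a',a''\ll1$.
\end{lemma}

\begin{proof}
Choose totally positive generators $d$ and $m$ of $\fd$ and $\fm$. Apply Lemma~\ref{twist} to $d\cdot\ve^jm$ for $0\leq j<32$, and classify $\fd$ by $d\bmod32$ and by $\leg{\ve}{\bar d}$.
\end{proof}

\subsection{Encoding the $16$-rank}
Our only algebraic input is the following criterion.

\begin{prop}[{\cite[Proposition 1]{Mil}}]\label{criterion}
Let $p\equiv-1\bmod16$ be prime, and write $p=u^2-2v^2$ with $u>0$ and $v\equiv1\bmod4$. Then $e_p=\chi(u)\leg vu$, where $\chi(u)=1$ if $u\equiv\pm1\bmod16$ and $\chi(u)=-1$ if $u\equiv\pm7\bmod16$.
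\end{prop}

Let $a_0$ be the spin sequence whose weight is $\chi(u)\chi_4(v)$ if $u+v\sqrt2\succ0$ and $u\equiv7\bmod8$, and is $0$ otherwise. It is supported on ideals of norm $\equiv-1\bmod16$. Let $\fp$ be one of the two prime ideals above a prime $p\equiv-1\bmod16$. Its totally positive generators have $v$ odd and $u\equiv\pm1\bmod8$, and multiplication by $\ve^2$ changes the sign of $u\bmod8$. If $u\equiv7\bmod8$, then $\chi_4(v)\leg vu$ is an even function of $v$. Proposition~\ref{criterion} therefore gives
\begin{equation}\label{encode}
a_0(\fp)=8e_p.
\end{equation}
For a primitive character $\psi$ modulo $16$, let $a_\psi$ be the spin sequence whose weight is $\bar\kappa_u\psi(u)\chi_4(uv)$ if $u+v\sqrt2\succ0$, and is $0$ otherwise. The four characters $\psi$ span the functions on $(\ZZ/16\ZZ)^\times$ that change sign under $u\mapsto u+8$. Hence $a_0$ is a linear combination of the $a_\psi$. Note that $\psi^2=\chi_8$.

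\section{Sums over primes}\label{primes}

We will prove the following two estimates. The proof of the first uses the second.

\begin{prop}\label{propA}
Let $V$ be as in Theorem~\ref{mean}. For $X,Q,T\geq1$, we have
$$\Bigl\|\,\sums_{\N\fd\leq Q}\Bigl|\sum_{\fd\mid\fn}a_\psi(\fn)V\Bigl(\frac{\N\fn}{X}\Bigr)\N\fn^{-it}\Bigr|\,\Bigr\|_T\ll X^{\frac12}(QT)^{\frac12+\epsilon}.$$
\end{prop}

\begin{prop}\label{propB}
Let $a$ be a spin sequence, and let $|\alpha_\fm|\leq1$. For $M,N,T\geq1$, we have
$$\Bigl\|\sum_{\N\fd\leq N}\Bigl|\sum_{\N\fm\leq M}\alpha_\fm a(\fd\fm)\N\fm^{-it}\Bigr|\,\Bigr\|_T\ll(MN)^{\frac12+\epsilon}\Bigl(\frac MT+\sqrt{MN}+N\Bigr)^{\frac12}.$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{mean}]
We may assume that $X$ is large. If $T>X^{1/2}$, the classical mean value theorem for Dirichlet polynomials gives the bound $O((T+X)X)$, which suffices. So let $T\leq X^{1/2}$, and put
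$$U=\min(X^{1/3},X^{1/2}/T).$$
Let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions on ideals. By \eqref{encode},
$$P(t)=\frac1{16}\sum_\fn\Lambda(\fn)a_0(\fn)\frac{V(\N\fn/X)}{\log\N\fn}\N\fn^{-it}+O(X^{1/2}).$$
Since $(\mu*\Lambda)(\fd)=-\mu(\fd)\log\N\fd$, Vaughan's identity for $\N\fn>U$ can be written as
$$\Lambda(\fn)=\sum_{\substack{\fd\mid\fn\\\N\fd\leq U}}\mu(\fd)\log\N\fn-\sum_{\substack{\fd\fm=\fn\\U<\N\fd\leq U^2}}c(\fd)+\sum_{\substack{\fd\fm=\fn\\\N\fd,\,\N\fm>U}}\mu(\fd)c'(\fm),$$
where $c=\mu_{\leq U}*\Lambda_{\leq U}$ and $c'=\Lambda_{>U}*1$. By Proposition~\ref{propA}, the first sum contributes $O(X^\epsilon(XUT)^{1/2})=O(X^{3/4+\epsilon})$ to $\|P\|_T$.

In the other two sums both factors have norm $\gg U$, because $U^3\leq X$. We split them into dyadic ranges of sizes $M\geq N\gg U$ with $MN\asymp X$, and separate the variables by Mellin inversion of $y\mapsto V(y)/\log(Xy)$. We then apply Proposition~\ref{propB}, with the longer variable inside. The contribution to $\|P\|_T$ is
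$$\ll X^{\frac12+\epsilon}\Bigl(\frac{X}{UT}+X^{\frac12}\Bigr)^{\frac12}\ll X^\epsilon\bigl(X^{\frac56}T^{-\frac12}+X^{\frac34}\bigr).$$
Squaring and multiplying by $T$ gives the theorem.
\end{proof}

\section{Linear sums}\label{linear}

Fix $\psi$, and put $\delta=\psi(-1)$. Let $\DD$ be the set of ideals of odd squarefree norm. An odd squarefree ideal outside $\DD$ is divisible by a rational prime, so spin sequences vanish on its multiples. For $\fd\in\DD$ we write $D=\N\fd$. Every prime factor of $D$ is $\equiv\pm1\bmod8$. For a spin sequence $b$ and $\sigma>1$, put
$$Z_\fd(s;b)=L^{(D)}(4s-1,\chi_8)\sum_{\fd\mid\fn}b(\fn)\N\fn^{-s},$$
where a superscript $(D)$ removes the Euler factors at the primes dividing $D$. Write $Z_\fd(s)=Z_\fd(s;a_\psi)$, and define
\begin{equation}\label{sharp}
Z^\sharp_\fd(s)=\sum_{\fe\ff=\fd}c_\ff(s)Z_\fe(s),\qquad c_\ff(s)=\prod_{p\mid\N\ff}\frac{p^{2-4s}-1}{p}.
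\end{equation}

\begin{prop}\label{FE}
The function $Z_\fd(s)$ is entire, and in any fixed vertical strip it is $\ll(D(1+|t|))^{O(1)}$. There are spin sequences $b_\pm$ and functions $\Gamma_\pm$, independent of $\fd$, such that for $\sigma<0$,
$$Z^\sharp_\fd(s)=D^{2-4s}\sum_\pm\Gamma_\pm(s)Z_\fd(1-s;b_\pm).$$
The functions $\Gamma_\pm$ are holomorphic for $\sigma<3/4$, and $\Gamma_\pm(s)\ll_A(1+|t|)^{2-4\sigma}$ for $-A\leq\sigma\leq1/2$.
\end{prop}

\subsection{Dirichlet series of quadratic Gauss sums}
For odd $u>0$ and odd $k$, put
$$g(k,u)=\bar\kappa_u\sum_{j\bmod u}\leg ju e\Bigl(\frac{kj}{u}\Bigr).$$
By \cite[Lemma 2.3]{Sou}, this is multiplicative in $u$. Moreover, if $p^\alpha\,\|\,k$, then $g(k,p^\beta)$ equals $\varphi(p^\beta)$ for even $\beta\leq\alpha$, equals $-p^\alpha$ for even $\beta=\alpha+1$, equals $\leg{kp^{-\alpha}}{p}p^{\alpha+1/2}$ for odd $\beta=\alpha+1$, and vanishes otherwise. Write $k=k_0k_1^2$ with $k_0$ squarefree and $k_1>0$. For $\operatorname{Re}w>1$ these values give
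$$\LL(k;w,\psi):=L(2w,\chi_8)\sum_{u\text{ odd}}\frac{\psi(u)g(k,u)}{u^{w+1/2}}=\prod_{p>2}\LL_p(k;w,\psi),$$
where, with $p^m\,\|\,k_1$, $x=\psi(p)p^{-w}$ and $y=px^2$,
$$\LL_p(k;w,\psi)=\sum_{0\leq j<m}y^j+\frac{y^m}{1-\leg{k_0}{p}x}.$$
Replacing $(w,\psi)$ by $(1-w,\bar\psi)$ replaces $(x,y)$ by $(x/y,1/y)$. It follows that
\begin{equation}\label{ratio}
\frac{\LL_p(k;w,\psi)}{\LL_p(k;1-w,\bar\psi)}=y^m\,\frac{1-\leg{k_0}{p}x/y}{1-\leg{k_0}{p}x}.
\end{equation}
If $p\mid k$, the right-hand side of \eqref{ratio} equals
\begin{equation}\label{local}
1+(y-1)\LL_p(k/p^2;w,\psi),
\end{equation}
where we set $\LL_p(k/p^2;w,\psi)=0$ if $p^2\nmid k$.

\begin{lemma}\label{LFE}
The function $\LL^{(D)}(k;w,\psi)$ is entire, and is $\ll(D|k|(1+|w|))^{O(1)}$ in vertical strips. There is a function $W$ on the odd integers, with $W(k+8)=-W(k)$, such that
$$\LL(k;w,\psi)=W(k)\,\frac{(2\pi)^{w-1}\Gamma(1-w)}{16^w}\,\gamma_{\sgn k}\,|k|^{\frac12-w}\LL(k;1-w,\bar\psi).$$
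Here $\gamma_+=q^{-1}+\delta q$ and $\gamma_-=i(\delta q^{-1}-q)$, with $q=e^{\pi i(1-w)/2}$.
\end{lemma}

\begin{proof}
Let $\psi_k=\psi\chi_4^{(k-1)/2}$, a primitive character modulo $16$. The character $\Psi(u)=\psi(u)\leg{k_0}{u}=\psi_k(u)\leg{u}{|k_0|}$ is primitive modulo $16|k_0|$. The function $\LL^{(D)}$ is $L(w,\Psi)$ times a Dirichlet polynomial, which gives the first assertion. We have $\Psi(-1)=\delta\sgn k$, and the Gauss sum of $\Psi$ is
$$\tau(\Psi)=\tau(\psi_k)\psi_k(|k_0|)\kappa_{|k|}|k_0|^{1/2}.$$
Now combine \eqref{ratio}, the identity $\prod_py^m=\psi(k_1^2)k_1^{1-2w}$, and the functional equation \cite[Theorem 12.11]{Apo}
$$L(w,\Psi)=\tau(\Psi)\frac{(2\pi)^{w-1}\Gamma(1-w)}{(16|k_0|)^w}\bigl(q^{-1}+\Psi(-1)q\bigr)L(1-w,\bar\Psi).$$
For $k<0$ we have $\psi_k(|k|)\kappa_{|k|}=i\delta\psi_k(k)\kappa_k$. The lemma follows with $W(k)=\tau(\psi_k)\psi_k(k)\kappa_k$.
\end{proof}

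\subsection{Proof of Proposition~\ref{FE}}

\subsubsection{Poisson summation}
For $n>0$ put $\theta(n)=\frac12\log(n/|\bar n|)$. Multiplication by $\ve^{32}$ adds $R=32\log\ve$ to $\theta(n)$. Fix a smooth compactly supported $\omega$ with $\sum_{j\in\ZZ}\omega(\theta+jR)=1$. Define $\phi_s$ by
$$\phi_s\bigl(2^{-1/2}\tanh\theta\bigr)=\omega(\theta)(\cosh\theta)^{2s}$$
on $(-2^{-1/2},2^{-1/2})$, and by zero elsewhere. For $n=u+v\sqrt2\succ0$, we then have $\omega(\theta(n))\N n^{-s}=u^{-2s}\phi_s(v/u)$.

Choose $\nu\in\ZZ$ with $1+4\nu\sqrt2\in\fd$. Then $\fd\mid u+v\sqrt2$ if and only if $v\equiv4\nu u\bmod D$. In that case, $\leg vu\neq0$ forces $\gcd(u,D)=1$. Hence, for $\sigma>1$,
$$\frac{Z_\fd(s)}{L^{(D)}(4s-1,\chi_8)}=\sum_{\substack{u>0\\\gcd(u,2D)=1}}\frac{\bar\kappa_u\psi(u)}{u^{2s}}\sum_{v\equiv4\nu u\,(D)}\chi_4(uv)\leg vu\phi_s\Bigl(\frac vu\Bigr).$$
Apply Poisson summation to $v$ modulo $4Du$. To evaluate the complete sum, write $v=4Dj_1+Duj_2+4u\nu$ with $j_1\bmod u$ and $j_2\bmod4$. With $w=2s-\frac12$, we obtain
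\begin{equation}\label{fourier}
Z_\fd(s)=\frac{2i}{4D}\sum_{h\text{ odd}}\chi_4(Dh)\,e\Bigl(\frac{h\nu}{D}\Bigr)\hat\phi_s\Bigl(\frac h{4D}\Bigr)\LL^{(D)}(Dh;w,\psi).
\end{equation}
In vertical strips, $\hat\phi_s(\xi)\ll_A(1+|\xi|/(1+|t|))^{-A}$. So \eqref{fourier} and Lemma~\ref{LFE} give the continuation and the polynomial bound.

\subsubsection{Reflection}
Insert \eqref{fourier} for each divisor $\fe$ of $\fd$ into \eqref{sharp}, using the same $\nu$ throughout. In the term $\fe\ff=\fd$, rename $h\N\ff$ as $h$. Note that $\LL^{(D)}(k;w,\psi)$ does not change when $k$ is multiplied by $\N\ff^2$. Thus $Z_\fd^\sharp(s)$ is given by the right-hand side of \eqref{fourier}, with the additional factor
$$\prod_{p\mid D}\bigl(1+(p^{2-4s}-1)\LL_p(Dh/p^2;w,\psi)\bigr)$$
inside the sum. For $p\mid D$ we have $\psi^2(p)=1$, so $y=p^{2-4s}$. By \eqref{ratio}, \eqref{local} and Lemma~\ref{LFE},
\begin{equation}\label{reflected}
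Z_\fd^\sharp(s)=\frac{D^{2-4s}}{4D}\sum_{h\text{ odd}}(\chi_4W)(Dh)\,e\Bigl(\frac{h\nu}{D}\Bigr)\hat\Phi_s\Bigl(\frac h{4D}\Bigr)\LL^{(D)}(Dh;1-w,\bar\psi),
\end{equation}
where $\Phi_s$ is defined by
$$\hat\Phi_s(\xi)=C_0(s)\,\Gamma(\tfrac32-2s)\,\gamma_{\sgn\xi}\,|\xi|^{1-2s}\hat\phi_s(\xi).$$
Here and below, each $C_j(s)$ has the form $cA^s$ with constants $c\in\mathbb{C}$ and $A>0$. For $\sigma<3/4$, the function $\Phi_s$ is smooth, bounded, and holomorphic in $s$.

We compute $\Phi_s$ for $1/2<\sigma<3/4$. For real $z\neq0$,
$$\int_0^\infty\xi^{1-2s}e(\xi z)\,d\xi=\Gamma(2-2s)(2\pi|z|)^{2s-2}(qe^{\pi i/4})^{\sgn z}.$$
Put $\iota(z)=i\delta$ for $z>0$ and $\iota(z)=1$ for $z<0$. Multiplying out shows that
$$\gamma_+(qe^{\pi i/4})^{\sgn z}+\gamma_-(qe^{\pi i/4})^{-\sgn z}=e^{-\pi i/4}(q^2+q^{-2})\iota(z).$$
Since $q^2+q^{-2}=-2\sin2\pi s$, we find that
\begin{equation}\label{kernel}
\Phi_s(y)=G(s)\int_\RR\phi_s(x)\,\iota(y-x)|y-x|^{2s-2}\,dx,
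\end{equation}
with $G(s)=C_1(s)\Gamma(\frac32-2s)\Gamma(2-2s)\sin2\pi s$. For $|y|\geq1$ this formula continues to all $\sigma<3/4$, and shows that $\Phi_s(y)\ll_s|y|^{2\sigma-2}$.

\subsubsection{Poisson summation in reverse}
Extend $\chi_4W$ by zero to the even integers, and write it as $k\mapsto\sum_{j\bmod16}r(j)e(jk/16)$. As $W(k+8)=-W(k)$, the function $r$ is supported on odd $j$. Let $\sigma<0$ and $\gcd(u,2D)=1$, and let $u^{-1}$ denote the inverse of $u$ modulo $16$. Poisson summation modulo $16Du$, with $v=16Dj_1+Duj_2+16u\nu$ and $D^2\equiv1\bmod16$, gives
\begin{multline*}
\bar\kappa_u\sum_{v\equiv16\nu u\,(D)}r(vu^{-1})\leg vu\Phi_s\Bigl(\frac v{4u}\Bigr)\\
=\frac1{4D}\sum_{h\text{ odd}}(\chi_4W)(Dh)\,e\Bigl(\frac{h\nu}D\Bigr)\hat\Phi_s\Bigl(\frac h{4D}\Bigr)g(Dh,u).
\end{multline*}
The congruence on the left says that $\fd$ divides $4u+v\sqrt2=\sqrt2(v+2u\sqrt2)$. Expanding $\LL^{(D)}$ in \eqref{reflected}, we therefore obtain the absolutely convergent sum
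\begin{equation}\label{dual}
\frac{D^{4s-2}Z^\sharp_\fd(s)}{L^{(D)}(3-4s,\chi_8)}=\sum_{\substack{u>0,\ uv\text{ odd}\\\fd\mid v+2u\sqrt2}}\ell(u,v)\,u^{2s-2}\Phi_s\Bigl(\frac v{4u}\Bigr),
\end{equation}
where $\ell(u,v)=\bar\kappa_u\bar\psi(u)r(vu^{-1})\leg vu$.

\subsubsection{Summation over units}
Put $y=v/(4u)$, and let $n$ be the positive one of the numbers $\pm(v+2u\sqrt2)$. Then $n$ runs once over the positive elements $v_1+2u_1\sqrt2$ of $\fd$ with $u_1,v_1$ odd. The minus sign occurs exactly when $y<-2^{-1/2}$, and $\N n>0$ exactly when $|y|>2^{-1/2}$. Define
$$\lambda^*(v_1+2u_1\sqrt2)=\bar\kappa_{u_1}\bar\psi(u_1)r(v_1u_1^{-1})\chi_8(v_1)\langle v_1,u_1\rangle$$
for odd $u_1,v_1$, and $\lambda^*=0$ on all other elements. This function is periodic modulo $32$. By \eqref{QR}, we have $\ell(u,v)=\lambda^*(n)[n]$ if the sign is plus. If the sign is minus, then
$$\leg vu=-\chi_4(u_1)\langle v_1,u_1\rangle\leg{u_1}{v_1},\qquad\bar\kappa_u=-i\chi_4(u_1)\bar\kappa_{u_1},$$
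and so $\ell(u,v)=i\delta\lambda^*(n)[n]$. In summary,
\begin{equation}\label{coeff}
\begin{aligned}
\iota(y)\ell(u,v)&=i\delta\lambda^*(n)[n]&&\text{if }\N n>0,\\
\ell(u,v)&=\lambda^*(n)[n]&&\text{if }\N n<0.
\end{aligned}
\end{equation}

We have $\sqrt2y=\coth\theta(n)$ if $\N n>0$, and $\sqrt2y=\tanh\theta(n)$ if $\N n<0$. Define $\Omega_s(n)$ by
$$u^{2s-2}\Phi_s(y)=|\N n|^{s-1}\Omega_s(n)\cdot\begin{cases}\iota(y)&\text{if }\N n>0,\\1&\text{if }\N n<0.\end{cases}$$
For $1/2<\sigma<3/4$, the substitution $x=2^{-1/2}\tanh(\theta(n)-z)$ in \eqref{kernel} gives
$$\Omega_s(n)=C_2(s)G(s)\int_\RR\omega(\theta(n)-z)K_{\sgn\N n}(z)\,dz,$$
where $K_+(z)=(\cosh z)^{2s-2}$ and $K_-(z)=\iota(z)|\sinh z|^{2s-2}$. By the choice of $\omega$,
\begin{equation}\label{fold}
\sum_{j\in\ZZ}\Omega_s(\ve^{32j}n)=C_2(s)G(s)\int_\RR K_\pm(z)\,dz=:\Gamma_\pm(s),\qquad\pm=\sgn\N n.
\end{equation}
The integrals are beta integrals:
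$$\int_\RR K_+=\frac{\sqrt\pi\,\Gamma(1-s)}{\Gamma(\frac32-s)},\qquad\int_\RR K_-=\frac{1+i\delta}{2\sqrt\pi}\,\Gamma(s-\tfrac12)\Gamma(1-s).$$
The factor $\sin2\pi s$ in $G(s)$ cancels the poles of $\Gamma(s-\frac12)$. Hence $\Gamma_\pm$ is holomorphic for $\sigma<3/4$, and Stirling's formula gives the stated bound. The series in \eqref{fold} converges locally uniformly for $\sigma<3/4$, because $\Phi_s$ is bounded and $u$ grows exponentially with $|j|$. So it equals $\Gamma_\pm(s)$ for $\sigma<0$ as well.

Finally, group the terms of \eqref{dual} into orbits under $\ve^{32}$. By \eqref{coeff} and \eqref{fold}, the functional equation holds, where $b_+$ has weight $i\delta\lambda^*$ on elements of positive norm, $b_-$ has weight $\lambda^*$ on elements of negative norm, and both weights vanish elsewhere. \qed

\subsection{A mean value on the critical line}

\begin{lemma}\label{critical}
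For $Q,T\geq1$, we have
$$J(Q,T):=\Bigl\|\sum_{\fd\in\DD,\ \N\fd\leq Q}|Z_\fd(\tfrac12+it)|\,\Bigr\|_T\ll(QT)^{\frac12+\epsilon}.$$
\end{lemma}

\begin{proof}
By Proposition~\ref{FE}, there is an $\eta>0$ such that
\begin{equation}\label{hypJ}
J(Q,T)\ll(QT)^{\frac12+\eta}\qquad\text{for all }Q,T\geq1.
\end{equation}
We show that \eqref{hypJ} implies the same bound with $\eta/2+O(\epsilon)$ in place of $\eta$. The lemma then follows by iteration.

For $\sigma\geq1/2$ we have $c_\ff(s)\ll\N\ff^{\epsilon-1}$, and inverting \eqref{sharp} gives $Z_\fd=\sum_{\fe\ff=\fd}\mu(\ff)c_\ff Z^\sharp_\fe$. So it is enough to prove the improved bound for $Z_\fd^\sharp$, with $\fd$ restricted to $Q/2<\N\fd\leq Q$. Put $Y=(QT)^2$ and $s=\frac12+it$, where $|t|\leq T$. By the residue theorem,
$$Z_\fd^\sharp(s)=\sum_{\fe\ff=\fd}I(\fe,\ff)-I^*(\fd),$$
where
\begin{align*}
I(\fe,\ff)&=\frac1{2\pi i}\int_{(1)}c_\ff(s+z)Z_\fe(s+z)Y^ze^{z^2}\frac{dz}z,\\
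I^*(\fd)&=\frac1{2\pi i}\int_{(-1)}Z^\sharp_\fd(s+z)Y^ze^{z^2}\frac{dz}z.
\end{align*}

We first record a bound for truncated series. Let $b$ be a spin sequence, let $1\leq E\leq Q$, and for $E/2<\N\fe\leq E$ put
$$Z_\fe^\flat(s';b)=\sum_{\substack{k^4\N\fm\leq Y^{1+\epsilon}/E\\\gcd(k,\N\fe)=1}}\frac{\chi_8(k)\,k\,b(\fe\fm)}{(k^4\N\fe\N\fm)^{s'}}.$$
For each $k\geq1$ and each dyadic range $\N\fm\asymp M$, apply Proposition~\ref{propB}, noting that $ME\ll Y^{1+\epsilon}$. Uniformly for $\operatorname{Re}z=\epsilon$, this gives
\begin{equation}\label{trunc}
\Bigl\|\sum_\fe|Z^\flat_\fe(\tfrac12+z\pm it;b)|\,\Bigr\|_T\ll Y^{O(\epsilon)}\Bigl(\frac{Y}{ET}+Y^{\frac12}\Bigr)^{\frac12}\ll Y^{O(\epsilon)}\Bigl(QT\cdot\frac QE\Bigr)^{\frac12}.
\end{equation}

In $I^*(\fd)$ we insert the functional equation and truncate with $E=Q$. On the line $\operatorname{Re}z=-A$, we have
$$D^{2-4(s+z)}\Gamma_\pm(s+z)Y^z\ll_A Y^A(1+|z|)^{4A}.$$
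Taking $A$ large shows that the terms omitted from $Z^\flat_\fd$ contribute $O(1)$ in total. For the other terms we move to $\operatorname{Re}z=-\epsilon$, and \eqref{trunc} gives
$$\Bigl\|\sum_\fd|I^*(\fd)|\,\Bigr\|_T\ll Y^{O(\epsilon)}(QT)^{\frac12}.$$

Now fix $\ff$, put $F=\N\ff$ and $E=Q/F$, and let $I_\ff=\|\sum_\fe|I(\fe,\ff)|\|_T$. We bound $I_\ff$ in two ways. First, we truncate $Z_\fe$, moving the tail far to the right and the rest to $\operatorname{Re}z=\epsilon$. Then \eqref{trunc} gives
$$I_\ff\ll Y^{O(\epsilon)}F^{-1}(QT)^{\frac12}F^{\frac12}.$$
Second, we write $Y^z=(Y^z-1)+1$. The term $1$ contributes $O(F^{\epsilon-1})$, by absolute convergence. For the other term we move to $\operatorname{Re}z=0$, where $|(Y^z-1)/z|\leq\log Y$. Then \eqref{hypJ} gives
$$I_\ff\ll Y^{O(\epsilon)}F^{-1}(QT)^{\frac12+\eta}F^{-\frac12}.$$
The geometric mean of the two bounds is $Y^{O(\epsilon)}F^{-1}(QT)^{1/2+\eta/2}$. Summing over $\N\ff\leq Q$ completes the proof.
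\end{proof}

\subsection{Proof of Proposition~\ref{propA}}
Only $\fd\in\DD$ contribute. For $\sigma\geq1$ we have the classical bound $1/L^{(D)}(s,\chi_8)\ll D^\epsilon\log(2+|t|)$. By Mellin inversion and a shift of contour,
$$\sum_{\fd\mid\fn}a_\psi(\fn)V\Bigl(\frac{\N\fn}X\Bigr)\N\fn^{-it}=\frac1{2\pi i}\int_{(1/2)}\frac{Z_\fd(z+it)}{L^{(D)}(4z+4it-1,\chi_8)}\tilde V(z)X^z\,dz.$$
Since $\tilde V$ decays rapidly, the proposition follows from Lemma~\ref{critical}. \qed

\section{Bilinear sums}\label{bilinear}

This section does not depend on Section~\ref{linear}. Fix a totally positive generator of each odd ideal. Quadratic reciprocity in $\QQ(\sqrt2)$ says that $\leg\fa\fb=\pm\leg\fb\fa$, with a sign that depends only on the two generators modulo $8$. The quadratic large sieve of Goldmakher and Louvel \cite[Theorem 1.1]{GL}, applied to the family in \cite[Section 2]{GL}, states that for $M,N\geq1$ and all complex $\beta_\fd$,
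\begin{equation}\label{GL}
\sums_{\N\fm\leq M}\Bigl|\,\sums_{\N\fd\leq N}\beta_\fd\leg\fd\fm\Bigr|^2\ll(MN)^\epsilon(M+N)\|\beta\|^2.
\end{equation}
We need the following refinement.

\begin{prop}\label{hybrid}
For $M,N,T\geq1$ and all complex $\alpha_\fm$, we have
\begin{equation}\label{hyb}
\sums_{\N\fd\leq N}\Bigl\|\,\sums_{\N\fm\leq M}\alpha_\fm\leg\fm\fd\N\fm^{-it}\Bigr\|_T^2\ll(MN)^\epsilon\Bigl(\frac MT+\sqrt{MN}+N\Bigr)\|\alpha\|^2.
\end{equation}
\end{prop}

\subsection{A recursion}
For $x,N,T\geq1$, let $\Delta(x,N,T)$ be the least number such that, for all $\beta$,
$$\sums_{x\leq\N\fm\leq xe^{1/T}}|B(\fm)|^2\leq\Delta(x,N,T)\|\beta\|^2,\qquad\text{where }B(\fm)=\sums_{\N\fd\leq N}\beta_\fd\leg\fd\fm.$$
Let $(\mathrm H_\eta)$ be the statement that, for every $\epsilon>0$ and all $x,N,T\geq1$,
$$\Delta(x,N,T)\ll(xN)^\epsilon x^\eta\bigl(x/T+\sqrt{xN}+N\bigr).$$
By \eqref{GL}, $(\mathrm H_{1/2})$ holds. Gallagher's inequality \cite[Theorem 1]{Gal} states that
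$$\Bigl\|\sum_nc_nn^{-it}\Bigr\|_T^2\ll T\int_0^\infty\Bigl|\sum_{x\leq n\leq xe^{1/T}}c_n\Bigr|^2\frac{dx}x.$$
Together with duality and reciprocity, it shows that $(\mathrm H_\eta)$ implies \eqref{hyb} with an additional factor $M^\eta$ on the right.

\begin{lemma}\label{step}
Assume $(\mathrm H_\eta)$. If $x=NT^2$, then $\Delta(x,N,T)\ll N^\eta x^{1+\epsilon}/T$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{hybrid}, given Lemma~\ref{step}]
Assume $(\mathrm H_\eta)$. If $x=NT^2$, then Lemma~\ref{step} and \eqref{GL} give
$$\Delta(x,N,T)\ll\min(N^\eta,T)\frac{x^{1+\epsilon}}T\leq x^{\frac\eta{1+2\eta}}\,\frac{x^{1+\epsilon}}T.$$
For general $N\leq x$, put $T'=\min(T,\sqrt{x/N})$. Then $\Delta(x,N,T)\leq\Delta(x,x/T'^2,T')$ and $x/T'\leq x/T+\sqrt{xN}$. For $N>x$, \eqref{GL} suffices. Thus $(\mathrm H_\eta)$ implies $(\mathrm H_{\eta/(1+2\eta)})$. By induction, $(\mathrm H_{1/(2j)})$ holds for every $j\geq1$, and the proposition follows.
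\end{proof}

\subsection{Proof of Lemma~\ref{step}}
By \eqref{GL}, we may assume that $T>x^\epsilon$. At the cost of a factor $O(\log2x)$, we may also assume that $\beta$ is supported on squarefree ideals with $N_0/2<\N\fd\leq N_0$, for some $N_0\leq N$, whose generators lie in one class modulo $8$. Note that $NT=\sqrt{xN}=x/T$. We write $\zeta_*$ for the Dedekind zeta function of $\QQ(\sqrt2)$.

\subsubsection{Smoothing}
Write each odd ideal as $\fm=\fb\fk^2$ with $\fb$ squarefree, and put $K=x^\epsilon N<x$. Following \cite{HB1}, we relax the condition that $\fm$ is squarefree to $\N\fb>K$. So put
$$S(f)=\sum_{\fm:\ \N\fb>K}f(\N\fm)|B(\fm)|^2.$$
It suffices to bound $S(f)$ for $f(y)=V_0(T\log(y/x))$, where $V_0\geq0$ is a fixed smooth compactly supported function equal to $1$ on $[0,1]$.

Fix smooth functions $V_1,V_2$ supported in $[1,2]$ with $\tilde V_1(1)=\tilde V_2(\frac12)=1$ and $\tilde V_1(\frac12)=\tilde V_2(1)=0$. There are $c_1,c_2\ll1/T$ such that, with $f_0(y)=c_1V_1(y/x)+c_2V_2(y/x)$, the function $f_1=f-f_0$ satisfies
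\begin{equation}\label{mellin}
\tilde f_1(1)=\tilde f_1(\tfrac12)=0,\qquad\tilde f_1(s)\ll_A\frac{x^\sigma}T\Bigl(1+\frac{|t|}T\Bigr)^{-A}
\end{equation}
in vertical strips. Applying \eqref{GL} for each $\fk$ gives
$$S(f_0)\ll\frac{x^\epsilon}T\sum_{\N\fk\leq2T}\Bigl(\frac x{\N\fk^2}+N\Bigr)\|\beta\|^2\ll\frac{x^{1+\epsilon}}T\|\beta\|^2.$$
Next write $S(f_1)=S_1-S_2$, where $S_1$ is the sum over all odd $\fm$, and $S_2$ is the sum over those with $\N\fb\leq K$. In both sums we expand $|B(\fm)|^2$ as a sum over $\fd_1,\fd_2$. We put $\fg=\gcd(\fd_1,\fd_2)$, $\fd_j=\fg\ff_j$ and $\ff=\ff_1\ff_2$.

\subsubsection{The sum $S_2$}
By Mellin inversion,
$$S_2=\frac1{2\pi i}\int_{(2)}\tilde f_1(s)\zeta_*(2s)\sums_{\N\fb\leq K}\sum_{\fd_1,\fd_2}\frac{\beta_{\fd_1}\bar\beta_{\fd_2}}{\N\fb^s}\leg{\fd_1\fd_2}\fb\prod_{\fp\mid2\fg\ff_1\ff_2}(1-\N\fp^{-2s})\,ds.$$
By \eqref{mellin}, we may move to $\sigma=0$, where $\zeta_*(2s)\ll(1+|t|)^{1+\epsilon}$. The product over $\fp$ splits into factors of size $O(x^\epsilon)$ that depend on $\fg$, $\ff_1$ and $\ff_2$ separately. We detect the coprimality of $\ff_1$ and $\ff_2$ by summing $\mu(\fl)$ over their common divisors $\fl$. For fixed $\fg$, $\fl$ and $t$, we apply Cauchy--Schwarz and \eqref{GL}. Each $\fd$ is divisible by $\fg\fl$ for only $O(x^\epsilon)$ pairs $(\fg,\fl)$, so
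$$S_2\ll x^{O(\epsilon)}T(K+N)\|\beta\|^2\ll\frac{x^{1+O(\epsilon)}}T\|\beta\|^2.$$

\subsubsection{The sum $S_1$}
The ideal $\ff$ has a totally positive generator that is a square in $\QQ_2(\sqrt2)$. Hence $\chi_\ff=\leg\ff\cdot$ extends to a primitive Hecke character of conductor $\ff$ and trivial infinite type, with value $1$ at $(\sqrt2)$. It satisfies
$$L(s,\chi_\ff)=\gamma(s)\N\ff^{\frac12-s}L(1-s,\chi_\ff),\qquad\gamma(s)=\Bigl(\frac8{\pi^2}\Bigr)^{\frac12-s}\frac{\Gamma(\frac{1-s}2)^2}{\Gamma(\frac s2)^2}.$$
This includes the case $\ff=(1)$. We have
$$S_1=\frac1{2\pi i}\int_{(2)}\tilde f_1(s)(1-2^{-s})\sum_{\fd_1,\fd_2}\beta_{\fd_1}\bar\beta_{\fd_2}L(s,\chi_\ff)\sum_{\fe\mid\fg}\frac{\mu(\fe)\chi_\ff(\fe)}{\N\fe^s}\,ds.$$
Since $\tilde f_1(1)=0$, we may move to $\sigma=-1$. There we use the functional equation and the expansion
$$L(1-s,\chi_\ff)=(1+2^{s-1})\zeta_*(2-2s)\sum_{\fr_1\mid\ff_1}\sum_{\fr_2\mid\ff_2}\frac{\mu(\fr_1)\mu(\fr_2)}{\N(\fr_1\fr_2)^{2-2s}}\sums_\fb\frac{\chi_\ff(\fb)}{\N\fb^{1-s}}.$$
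We detect the coprimality of $\ff_1$ and $\ff_2$ with $\mu(\fl)$ as before, and split the sum over $\fb$ dyadically. This expresses $S_1$ as a sum, with coefficients $0$ or $\pm1$, over $\fg$, $\fe\mid\fg$, $\fl$, $\fr_1$, $\fr_2$ and $L=1,2,4,\dots$, of the integrals
$$I=\frac1{2\pi i}\int_{(-1)}\frac{\tilde f_1(s)\,\Xi(s)}{\N\fe^sR^{2-2s}}\sums_{L/2<\N\fb\leq L}\frac{A_1(\fb,s)A_2(\fb,s)}{\N\fb^{1-s}}\,ds.$$
Here $R=\N(\fr_1\fr_2)$,
$$\Xi(s)=(1-2^{-s})(1+2^{s-1})\gamma(s)\zeta_*(2-2s),$$
$$A_1(\fb,s)=\sum_{\ff_1:\ \fl\mid\ff_1,\ \fr_1\mid\ff_1}\beta_{\fg\ff_1}\leg{\ff_1}{\fe\fb}\N\ff_1^{\frac12-s},$$
and $A_2$ is defined in the same way with $\bar\beta$ and $\fr_2$. The integrand is holomorphic for $\sigma<1$, because $\tilde f_1(\frac12)=0$.

Put $N_1=N_0/\N\fg$, so that $\N\ff_j\asymp N_1$. We have $\gamma(s)\ll(1+|t|)^{1-2\sigma}$ and $T^2N_1^2\N\fe/x\leq N_1$. On the line $\sigma=-A$ we therefore get $I\ll_Ax^{O(1)}(N_1/L)^A\|\beta\|^2$, with an absolute exponent $O(1)$. Thus the terms with $L>x^\epsilon N_1$ contribute $O(\|\beta\|^2)$ in total.

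Now let $L\leq x^\epsilon N_1$. We move to $\sigma=\sigma_0-\epsilon$, where $\sigma_0\in\{\frac12,1\}$ is to be chosen. On either line, $\Xi(s)\ll(1+|t|)^{O(\epsilon)}$. By \eqref{mellin}, the integral is bounded by a rapidly convergent sum of averages over translates of $[-T,T]$. We apply Cauchy--Schwarz, write $\ff_j=\fr_j\fm$, and use the form of \eqref{hyb} supplied by $(\mathrm H_\eta)$, with $(M,N)$ replaced by $(N_1/\N\fr_j,L)$. This gives
$$I\ll x^{O(\epsilon)}N^\eta\,\frac{x^{\sigma_0}N_1^{1-2\sigma_0}}{(LR^2)^{1-\sigma_0}}\prod_{j=1}^2\Delta_j^{1/2}\|\beta^{(j)}\|,\qquad\Delta_j=\frac{N_1}{T\N\fr_j}+\sqrt{\frac{N_1L}{\N\fr_j}}+L,$$
where $\beta^{(j)}$ is the restriction of $\beta$ to the common multiples of $\fg\fl$ and $\fr_j$.

If $LR\leq N_1/T^2$, then $\Delta_j\ll N_1/(T\N\fr_j)$, and we take $\sigma_0=1$. Otherwise $\Delta_j\ll x^\epsilon\sqrt{N_1LR}$, and we take $\sigma_0=\frac12$ and use $\sqrt{xN_1}\leq x/T$. In both cases,
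$$I\ll N^\eta\,\frac{x^{1+O(\epsilon)}}T\,\frac{\|\beta^{(1)}\|\,\|\beta^{(2)}\|}{\N(\fr_1\fr_2)^{1/2}}.$$
By Cauchy--Schwarz and the divisor bound,
$$\sum_{\fr_j}\N\fr_j^{-1/2}\|\beta^{(j)}\|\ll x^\epsilon\Bigl(\sum_{\fd:\ \fg\fl\mid\fd}|\beta_\fd|^2\Bigr)^{1/2}.$$
Summing over $\fg$, $\fe$, $\fl$ and $L$, we obtain $S_1\ll N^\eta x^{1+O(\epsilon)}T^{-1}\|\beta\|^2$. As $\epsilon$ is arbitrary, the lemma follows. \qed

\subsection{Proof of Proposition~\ref{propB}}
By Lemma~\ref{factor} and the substitution $\fd\mapsto\bar\fd$, we may replace $a(\fd\fm)$ by $\leg\fm\fd$. Write $\fm=\fm_0\fk^2$ and $\fd=\fd_0\fl^2$ with $\fm_0$ and $\fd_0$ squarefree. Then $\leg\fm\fd$ equals $\leg{\fm_0}{\fd_0}$ if $\fk$ is coprime to $\fd$ and $\fl$ is coprime to $\fm$, and it vanishes otherwise. For fixed $\fk$ and $\fl$, these conditions involve $\fd_0$ and $\fm_0$ separately. By Cauchy--Schwarz in $\fd_0$ and Proposition~\ref{hybrid}, the pair $(\fk,\fl)$ contributes
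$$\ll\frac{(MN)^{\frac12+\epsilon}}{\N\fk\,\N\fl}\Bigl(\frac MT+\sqrt{MN}+N\Bigr)^{\frac12}.$$
Summing over $\fk$ and $\fl$ proves the proposition. The proof of Theorem~\ref{mean} is now complete. \qed

\section{Counting primes}\label{counting}

We use Theorem~\ref{mean} with a fixed $V$ that equals $1$ on $[\frac12,12]$.

\begin{proof}[Proof of Theorem~\ref{main}]
At a cost of $O(1)$, move the endpoints of the interval to the nearest points of $\ZZ+\frac12$. Perron's formula, truncated at height $X^2$, then gives
$$E(X,H)\ll1+\int_{-X^2}^{X^2}|P(t)|\min\Bigl(\frac HX,\frac1{|t|}\Bigr)dt\ll1+(\log X)\sup_{T\geq X/H}\|P\|_T.$$
By Theorem~\ref{mean}, $\|P\|_T\ll X^\epsilon(X^{5/6}T^{-1/2}+X^{3/4})$, which gives the first bound. The second follows by summing over dyadic intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{almost}]
We use a device of Saffari and Vaughan \cite{SV}. For $2H\leq h\leq3H$, we have $E(x,H)=E(x,h)-E(x+H,h-H)$. Averaging over $h$ and then putting $h=\rho x$ gives
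$$\int_X^{2X}|E(x,H)|^2dx\ll\frac1H\int_X^{3X}\!\!\int_H^{3H}|E(x,h)|^2\,dh\,dx\ll\sup_\rho\int_X^{3X}|E(x,\rho x)|^2dx,$$
where $H/(3X)\leq\rho\leq3H/X$. By Plancherel's theorem in the variable $\log x$ and by Theorem~\ref{mean}, the last integral is
$$\ll X\int_\RR|P(t)|^2\min(\rho^2,t^{-2})\,dt\ll X^{1+\epsilon}\bigl(\rho^2X^{\frac53}+\rho X^{\frac32}\bigr).$$
Since $\rho\asymp H/X$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
The number to be estimated equals
$$\tfrac12\#\{x<p\leq x+H:\ p\equiv-1\bmod16\}+\tfrac12E(x,H).$$
It is a standard consequence of Huxley's zero-density estimate \cite{Hux} that the first term is asymptotic to $H/(16\log X)$, for all $x$ if $\theta>7/12$ and for almost all $x$ if $\theta>1/6$. If $\theta>3/4$, the second term is $o(H/\log X)$ for all $x$, by Theorem~\ref{main}. If $\theta>1/2$, it is $o(H/\log X)$ for almost all $x$, by Theorem~\ref{almost} and Chebyshev's inequality.
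\end{proof}

\begin{thebibliography}{99}

\bibitem{Apo} T. M. Apostol, \emph{Introduction to analytic number theory}, Springer, 1976.

\bibitem{Blo} V. Blomer, \emph{Subconvexity for a double Dirichlet series}, Compos. Math. 147 (2011).

\bibitem{DDHL} C. David, A. Dunn, A. Hamieh and H. Lin, \emph{Quartic Gauss sums over primes and metaplectic theta functions}, arXiv:2306.11875.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{The polynomial $X^2+Y^4$ captures its primes}, Ann. of Math. 148 (1998).

\bibitem{FIMR} J. Friedlander, H. Iwaniec, B. Mazur and K. Rubin, \emph{The spin of prime ideals}, Invent. Math. 193 (2013).

\bibitem{Gal} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970).

\bibitem{GH} D. Goldfeld and J. Hoffstein, \emph{Eisenstein series of $\frac12$-integral weight and the mean value of real Dirichlet $L$-series}, Invent. Math. 80 (1985).

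\bibitem{GL} L. Goldmakher and B. Louvel, \emph{A quadratic large sieve inequality over number fields}, Math. Proc. Cambridge Philos. Soc. 154 (2013); arXiv:1112.1642.

\bibitem{HB1} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995).

\bibitem{HB2} D. R. Heath-Brown, \emph{Kummer's conjecture for cubic Gauss sums}, Israel J. Math. 120 (2000).

\bibitem{Hux} M. N. Huxley, \emph{Large values of Dirichlet polynomials, III}, Acta Arith. 26 (1975).

\bibitem{Jut} M. Jutila, \emph{On mean values of Dirichlet polynomials with real characters}, Acta Arith. 27 (1975).

\bibitem{Koy} P. Koymans, \emph{The $16$-rank of $\QQ(\sqrt{-p})$}, Algebra Number Theory 14 (2020).

\bibitem{KM} P. Koymans and D. Milovic, \emph{On the $16$-rank of class groups of $\QQ(\sqrt{-2p})$ for primes $p\equiv1\bmod4$}, Int. Math. Res. Not. IMRN (2019).

\bibitem{Mil} D. Milovic, \emph{On the $16$-rank of class groups of $\QQ(\sqrt{-8p})$ for $p\equiv-1\bmod4$}, Geom. Funct. Anal. 27 (2017); arXiv:1511.07127.

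\bibitem{SV} B. Saffari and R. C. Vaughan, \emph{On the fractional parts of $x/n$ and related sequences, II}, Ann. Inst. Fourier 27 (1977).

\bibitem{Shi} G. Shimura, \emph{On the holomorphy of certain Dirichlet series}, Proc. London Math. Soc. 31 (1975).

\bibitem{Sou} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. 152 (2000).

\end{thebibliography}

\end{document}
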